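# Fading Lowers the Percolation Threshold of Poisson Networks in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Poisson network, fading affects the number of neighbors of a node only through one moment of the fading distribution. For multi-hop connectivity it has been conjectured that, at a given mean degree, the unfaded ball is the hardest connection function to percolate. We prove this conjecture, with a quantitative gap, for all isotropic connection functions in every sufficiently high dimension. In particular it holds there for every fading distribution, however weak the fading. For arbitrary connection functions, the critical mean degree is shown to equal one plus the clustering coefficient, up to a uniform error that is exponentially smaller than the clustering coefficient of the ball. The proofs use the sharp Young inequality in place of the lace expansion. The planar case remains open.

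## I. Introduction and System Model

### A. Motivation

Haenggi [1] absorbed fading into the node process and found that the number of neighbors of a node is Poisson with mean $c_ds^{-\delta}\,\mathbb E\mathsf f^\delta$. A single hop thus sees only one moment of the fading. Whether a message can travel far is decided by the percolation threshold, which depends on the whole distribution. Planar simulations in [2], [3] showed that unreliable and irregular links percolate at a lower mean degree than discs do. This led to the conjecture that the disc is the hardest connection function to percolate.

Several partial results are known. Replacing a connection function $g(x)$ by $pg(p^{1/d}x)$, $p<1$, does not raise the threshold [3], and strict versions are given in [4]. As $p\to0$ the critical mean degree tends to 1 [5]. Convex shapes are compared in [6], and a universal bound for transitive graphs is proved in [7]. The closest work is [8], [9], where the lace expansion yields an expansion of the threshold as $d\to\infty$ under regularity assumptions on $g$. Such expansions do not decide the conjecture in any fixed dimension, because weak fading moves the threshold by less than their error terms.

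We obtain two results, valid for all $d$ above an absolute constant $d_0$.

*Arbitrary connection functions.* The critical mean degree is one plus the clustering coefficient, with an error that is uniform over all connection functions (Theorem 5).

*Isotropic connection functions.* The ball is the unique maximizer of the critical mean degree (Theorem 7). This is the main result. To our knowledge, it was not known in any dimension.

Section II develops the tools, and Sections III and IV prove the two theorems. Section V derives a multi-hop fading gain and treats anisotropic networks.

### B. Notation and symbols

| Symbol | Definition/explanation |
|---|---|
| $o$, $c_d$ | origin, volume of the unit ball in $\mathbb R^d$ |
| $\alpha$, $\delta$, $s$ | path loss exponent, $d/\alpha$, path gain threshold |
| $\mathsf f$ | fading random variable |
| $g$, $m$ | connection function, mean degree $\int g$ |
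| $m_c(g)$ | critical mean degree |
| $K$ | $g*g$ |
| $\gamma(g)$ | clustering coefficient $(g*g*g)(o)/m^2$ |
| $g_0$ | indicator of the centered ball of volume $m$ and radius $R$ |
| $\theta$ | $d^{-1/2}(3/4)^{d/2}$ |
| $\kappa$ | $(16/27)^{d/2}$, so that $\kappa/\theta=\sqrt d\,(8/9)^d$ |

The symbols $c$, $C$, $\lesssim$ and $O(\cdot)$ refer to positive absolute constants. From Proposition 3 on we assume $d\ge d_0$, and we enlarge $d_0$ finitely many times.

### C. Random connection model

*Nodes and links.* The nodes form a Poisson process of intensity 1. A connection function is an even Borel function $g:\mathbb R^d\to[0,1]$ with $0<m<\infty$. Nodes $x,y$ are linked with probability $g(x-y)$, independently for all pairs. With iid fading on the links, $g(x)=\mathbb P[\mathsf f>s|x|^\alpha]$. Nodes added at fixed positions are linked by the same rule.

*Clusters.* Let $\mathcal C$ be the cluster of a node added at $o$, and put $\mathcal C^\circ=\mathcal C\setminus\{o\}$ and $\chi=\mathbb E\#\mathcal C$. Let $\tau(x)$ be the probability that nodes added at $o$ and $x$ lie in the same cluster. Then $\chi=1+\int\tau$. With $\bar\tau$ denoting $\tau$ plus a unit mass at $o$, set
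$$\ell=2\tau+\tau*\tau,\qquad L=\tau*\bar\tau^{*4}.$$
Note that $g\le\tau\le\ell\le2L$, and that $\bar\tau^{*2}$ is $\ell$ plus a unit mass at $o$.

*Threshold.* Dilating $g$ is equivalent to changing the node density. We define $m_c(g)$ as the infimum of the mean degrees of those dilates that have an infinite cluster. It is also the supremum of the mean degrees of those with $\chi<\infty$; see [10] for nonincreasing isotropic $g$ and [11] in general. Comparison with a branching process gives $\chi\le1/(1-m)$ for $m<1$, so $m_c\ge1$.

### D. Standard tools

Besides the Mecke formula and the Harris inequality [12], we use three facts. For the first two, see [8].

1. Given a finite cluster $\mathcal C=A$, the remaining nodes are Poisson with intensity $q_A(x)=\prod_{a\in A}(1-g(x-a))$, and they are linked as usual.
2. (BK inequality.) The probability that prescribed pairs of added nodes are joined by paths sharing no link and no interior node is at most the product of the corresponding values of $\tau$.
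3. (Sharp Young inequality [13].) If $\sum_i1/p_i'=1$, where $p'$ is the conjugate exponent, then
$$(k_1*\dots*k_n)(o)\le\prod_iA_{p_i}^d\|k_i\|_{p_i},\qquad A_p^2=p^{1/p}/p'^{\,1/p'}.\tag{1}$$

The constant in (1) is $(3/4)^{d/2}$ for three exponents $3/2$, and $\kappa$ for four exponents $4/3$. For the exponents $80/79,\,80/79,\,40$ it is at most $0.995^d$.

## II. Properties of the Clusters

### A. The value of a link

Add nodes at $o$ and $z$, forbid the link between them, and let $\mathcal C_o,\mathcal C_z$ be their clusters. Define
$$M(z)=\mathbb E\big[\#\mathcal C_o\,\#\mathcal C_z\,\mathbf 1\{\mathcal C_o\ne\mathcal C_z\}\big].$$
For $\chi<\infty$, let $\hat{\mathbb E}X=\mathbb E[X\,\#\mathcal C]/\chi$. Let $\rho(w)$ and $\rho_2(w,y)$ be the intensities under $\hat{\mathbb E}$ of the points of $\mathcal C^\circ$ and of its ordered pairs of distinct points.

**Proposition 1 (Basic properties).**

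(a) $|1/\chi(g)-1/\chi(\tilde g)|\le\|g-\tilde g\|_1$, with $1/\infty=0$.

(b) Along a linear path with $dg/dt=h$, we have $d\chi/dt=\int hM$ wherever $\chi<\infty$. Along the path $\beta g$, we have $\partial_\beta\tau\le\bar\tau*g*\bar\tau$.

(c) $\tau\le g+g*\tau$ and $\rho\le\ell$. For every $\psi\ge0$,
$$\int\rho_2(w,y)\psi(y)\,dy\le\ell(w)\big[(\ell*\psi)(o)+(\ell*\psi)(w)\big]+(\ell*\ell)(w)\,\|\psi+\ell*\psi\|_\infty.\tag{2}$$

*Proof.* (a), (b) First keep only the nodes in a bounded window. By Russo's formula, the derivative of a mean cluster size is the expected sum, over links $\{x,y\}$, of $h(x-y)$ times the size of the cluster that the link would attach. Its absolute value is at most $\chi_*^2\|h\|_1$, where $\chi_*$ is the supremum of the mean cluster sizes over the window. So $1/\chi_*$ is $\|h\|_1$-Lipschitz in $t$, and enlarging the window gives (a).

By (a), if $\chi(g)<\infty$, then $\min\{1,g+\varepsilon|h|\}$ has finite $\chi$ for small $\varepsilon$. It dominates the nearby points of the path, so dominated convergence carries Russo's formula to $\mathbb R^d$. Moving the origin to the endpoint of the link that lies in $\mathcal C$ turns the sum over that endpoint into the factor $\#\mathcal C_o$. This gives $\int hM$. The bound on $\partial_\beta\tau$ is the BK inequality applied to the two sides of a pivotal link.

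(c) The first bound follows by splitting off the first link of a path. The others are tree-graph bounds [14]. Fix a path from $o$ to $w$. Each node of the cluster hangs on this path, by a disjoint and possibly trivial path, at $o$, at $w$, or at an interior node. Summing over the hanging node gives a factor $\chi$, so $\rho\le2\tau+\tau*\tau$.

The same argument for a tree joining $o,w,y$ gives
$$\rho_2(w,y)\le\ell(w)\ell(y)+\ell(w)\ell(y-w)+\ell(y)\ell(w-y)+\int\ell(x)\ell(w-x)\ell(y-x)\,dx.$$
Integration against $\psi$ yields (2). ∎

To study $M$, consider a *probe node* that is linked to each Poisson node $x$ with probability $\varphi(x)$. Let $\chi_A(\varphi)$ be the mean size of its cluster when the nodes have intensity $q_A$. Put
$$\pi_\varphi(A)=\prod_{y\in A}(1-\varphi(y)),\qquad D_A(\varphi)=\frac{\chi_\emptyset(\varphi)-\chi_A(\varphi)}{\chi}\ge0,$$
$$P_1(\varphi)=\hat{\mathbb E}\big[1-\pi_\varphi(\mathcal C^\circ)\big],\qquad P_2(\varphi)=\hat{\mathbb E}\big[\pi_\varphi(\mathcal C^\circ)D_{\mathcal C}(\varphi)\big],\qquad P=P_1+P_2.$$
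A prime denotes the functional derivative in $\varphi$, so that $dP/dt=\int P'(w)\,\partial_t\varphi(w)\,dw$ along linear paths. An ordinary node at $z$ has the profile $\varphi_z=g(\cdot-z)$, and $\chi_\emptyset(\varphi_z)=\chi$.

**Proposition 2.** Let $\chi<\infty$ and $\Psi(z)=P(\varphi_z)$. Then $M=\chi^2(1-\Psi)$ and
$$1-e^{-K}\le\Psi\le3\,\tau*L.\tag{3}$$

*Proof.* Conditioning on the cluster of $o$ gives $M(z)=\mathbb E[\#\mathcal C\;\pi_{\varphi_z}(\mathcal C^\circ)\,\chi_{\mathcal C}(\varphi_z)]$, which equals $\chi^2(1-\Psi(z))$.

The neighbors of $o$ form a Poisson process $\mathcal N$ of intensity $g$. Both $\mathbb E[\#\mathcal C\mid\mathcal N]$ and $1-\pi_{\varphi_z}(\mathcal N)$ increase with $\mathcal N$. The Harris inequality therefore gives $P_1(\varphi_z)\ge1-e^{-K(z)}$.

For the upper bound, let $\mathcal C^A_w$ be the cluster of a node added at $w$ after each Poisson node $x$ has been deleted with probability $1-q_A(x)$. Russo's formula gives $\chi_A'(w)=q_A(w)G_A(w)$, where
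$$G_A(w)=\mathbb E\big[\#\mathcal C_w^A\;\pi_\varphi(\mathcal C_w^A\setminus\{w\})\big].$$
The definition of $\rho$ implies
$$1-(\rho*\varphi)(w)\le G_\emptyset(w)/\chi\le1,\qquad|G_\emptyset-G_A|\le\chi\,\rho*(1-q_A).$$
For the second bound, note that both random variables lie in $[0,\#\mathcal C_w^\emptyset]$ and agree unless a node of $\mathcal C_w^\emptyset$ is deleted.

Write $g_A=\sum_{a\in A}g(\cdot-a)$. Then $g\le1-q_{\mathcal C}\le g+g_{\mathcal C^\circ}=g_{\mathcal C}$. Since $\chi D_A'=(1-q_A)G_\emptyset+q_A(G_\emptyset-G_A)$, we obtain
$$|D_{\mathcal C}'-g|\le g\cdot(\rho*\varphi)+g_{\mathcal C^\circ}+\rho*g_{\mathcal C}.\tag{4}$$
Also $D'_{\mathcal C}\le g_{\mathcal C}+\rho*g_{\mathcal C}$. Integrating from the zero profile gives
$$D_{\mathcal C}(\varphi)\le\sum_{a\in\mathcal C}\psi(a),\qquad\psi=\varphi*g*\bar\tau^{*2}.\tag{5}$$
Hence $P_2(\varphi_z)\le(g*g*\bar\tau^{*4})(z)\le(\tau*L)(z)$. Finally, $P_1(\varphi_z)\le(\rho*g)(z)\le2(\tau*L)(z)$. ∎

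### B. Bounds that persist up to the threshold

**Proposition 3.** If $m\le2$ and $\chi<\infty$, then $\|L\|_r\lesssim1$ for all $r\in[4/3,\infty]$.

*Proof.* Let $p=20/19$ and $q=40/39$. The function $L$ is a sum of 16 terms $\tau^{*j}$ with $1\le j\le5$. Since $\tau\le1$, the ordinary Young inequality gives
$$\|L\|_r\le16\max\{1,\|\tau\|_p\}^5,\qquad r\ge4/3.\tag{6}$$
So it suffices to bound $\|\tau\|_p$. If $m\le1/2$, then $\|\tau\|_1\le1$ and we are done. Assume $m>1/2$.

Consider the functions $\beta g$, $0\le\beta\le1$, and put $N_0=e^4(2+16e^8)$. The norm $\|\tau_\beta\|_p$ is continuous in $\beta$ and vanishes at $0$. It is therefore enough to show that the bound $\|\tau_\beta\|_p\le2N_0$ on an interval $[0,\beta_0]$ implies $\|\tau_{\beta_0}\|_p\le N_0$.

On such an interval, (1), (3) and (6) give $\int g\Psi_\beta\lesssim(3/4)^{d/2}$. For large $d$, Propositions 1(b) and 2 then yield
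$$d\chi/d\beta\ge m\chi^2/2.\tag{7}$$

By (1), duality and Hölder's inequality,
$$\|\tau*\tau\|_q\le\varepsilon\|\tau\|_{80/79}^2\le\varepsilon\chi\|\tau\|_q,\qquad\varepsilon=0.995^d\le1/8.$$
Now use $\partial_\beta\tau\le g+2g*\tau+g*\tau*\tau$ twice. In $L^q$ it gives
$$\|\tau_\beta\|_q\le2+\int_0^\beta(4+\varepsilon m\chi)\|\tau\|_q.$$
By (7), $\int_0^\beta m\chi\le2\log\chi_\beta$. Gronwall's lemma then shows $\|\tau_\beta\|_q\le2e^4\chi_\beta^{1/4}$.

In $L^p$ we use $\|\tau*\tau\|_p\le\|\tau\|_q^2$ and get
$$\|\tau_\beta\|_p\le2+4\int_0^\beta\|\tau\|_p+4e^8\int_0^\beta m\chi^{1/2}.$$
By (7), the last integral is at most $2\int_1^\infty x^{-3/2}dx=4$. A second application of Gronwall's lemma gives $\|\tau_{\beta_0}\|_p\le N_0$. ∎

*Remarks:*

- With (1), the proposition bounds $(\tau*\tau*\tau)(o)$ by $C(3/4)^{d/2}$, uniformly in $g$. This is the triangle condition, which [8] obtains by the lace expansion under assumptions on $g$.
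- Differential inequalities for $\chi$ and for norms of $\tau$ appear in [14], [15]. A different way to avoid the lace expansion, for spread-out lattice models, is given in [16]. The new ingredient here is the factor $\varepsilon$ supplied by (1).

### C. The leading term

**Proposition 4.** Let $m\le2$ and $\chi<\infty$. For $0\le\varphi\le1$ with $\int\varphi\le2$,
$$P'(w)=3g(w)+O(e_\varphi(w)),$$
where
$$e_\varphi(w)=(L*L)(w)+L(w)\big[(L*\varphi)(o)+(L*\varphi)(w)\big].$$

*Proof.* We first show that $\rho=2g+O(L*L)$. Proposition 1(c) gives $\rho\le2g+3\tau*\tau$. For a lower bound, keep only the event that $o$ and $w$ are linked and not otherwise connected. On this event the cluster is the disjoint union of two clusters, so
$$\rho(w)\ge2g(w)\big(1-P_1(\varphi_w)\big)\ge2g(w)-2(\rho*g)(w).$$

Next, $P_1'(w)$ is the $\hat{\mathbb E}$-intensity of the points $y\in\mathcal C^\circ$ weighted by $\pi_\varphi(\mathcal C^\circ\setminus\{y\})$. Hence
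$$0\le\rho(w)-P_1'(w)\le\int\rho_2(w,y)\varphi(y)\,dy.$$
Proposition 3 gives $\|L*\varphi\|_\infty\lesssim1$, so (2) shows $P_1'=2g+O(e_\varphi)$.

The derivative of $P_2$ has two parts. The first is $\hat{\mathbb E}[\pi_\varphi(\mathcal C^\circ)D'_{\mathcal C}(w)]$. We have $\hat{\mathbb E}g_{\mathcal C^\circ}=\rho*g$ and $1-\hat{\mathbb E}\pi_\varphi(\mathcal C^\circ)\le(\rho*\varphi)(o)$. By (4), this part equals $g(w)+O(e_\varphi(w))$.

The second part comes from differentiating $\pi_\varphi$. By (5), its absolute value is at most
$$\rho(w)\big[\psi(o)+\psi(w)\big]+\int\rho_2(w,y)\psi(y)\,dy.$$
Since $\psi\le L*\varphi$ and $\ell*\psi\le2L*\varphi$, (2) bounds this by $O(e_\varphi(w))$. ∎

As $P(0)=0$ and $e_\varphi$ increases with $\varphi$, integration along the segment from $0$ to $\varphi_z$ gives
$$\Psi(z)=3K(z)+O\Big(\int\varphi_z\,e_{\varphi_z}\Big).\tag{8}$$

## III. Arbitrary Connection Functions

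**Theorem 5.** For $d\ge d_0$ and every connection function $g$,
$$m_c(g)=1+\gamma(g)+O(\kappa).$$

*Proof.* Take a dilate with $m\le2$ and $\chi<\infty$. Along the path $\beta g$,
$$\frac{d}{d\beta}\frac1\chi=-m+\int g\Psi_\beta.$$
Apply (8) to $\beta g$, and bound its error term by the one for $g$. Integrated against $g$, that error is at most
$$\|L*g\|_2^2+2\int g\cdot(L*g)^2\le3\,(L*g*L*g)(o)\lesssim\kappa,$$
by (1) and Proposition 3. The main term is $3\beta^2m^2\gamma(g)$. Integration over $\beta\in[0,1]$ yields
$$1/\chi=1-m+m^2\gamma(g)+O(\kappa).\tag{9}$$

The coefficient $\gamma$ is invariant under dilation, and $\gamma\le(3/4)^{d/2}$ by (1). So the right side of (9) is negative at $m=2$, which shows $m_c\le2$.

Dilation is continuous in $L^1$, so Proposition 1(a) implies $1/\chi\to0$ as $m\uparrow m_c$. Thus $m_c=1+m_c^2\gamma+O(\kappa)$. The claim follows because $\gamma^2\le\kappa$. ∎

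*Remark:* The term $\gamma$ is the first correction in the expansion of [9], which also gives further terms. Theorem 5 requires no assumption on $g$, and its error is uniform.

## IV. Isotropic Connection Functions

In this section $g$ is isotropic, and it need not be monotone. We take $m\in[1/2,2]$ and write isotropic functions in terms of the normalized volume $v=c_d|x|^d/m$. Then $\int_0^\infty g(v)\,dv=1$ and $g_0(v)=\mathbf 1\{v<1\}$. Put $h=g-g_0$, $g_t=g_0+th$ and $K_t=g_t*g_t$.

The distance of $g$ from the ball is measured by
$$Q(g)=\int_0^\infty|h(v)|\min\{|v-1|,1\}\,dv\le2.$$
It is invariant under dilation and vanishes only if $g=g_0$ a.e. Note that $\int h=0$, that $h\le0$ for $v<1$, and that $h\ge0$ for $v>1$.

Since $|h|\le1$, we have $\int|h|\,dv\le2a+Q/a$ for every $a\in(0,1]$. Moreover, $\int_0^{1/2}|h|\,dv\le2Q$ implies $\int_0^{1/2}|h|v^{-1/2}dv\le2\sqrt{2Q}$. Consequently,
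$$\int_0^\infty|h(v)|\,(1+v^{-1/2})\,dv\lesssim\sqrt Q.\tag{10}$$

### A. Geometry of triangles

Let $\nu_r$ be the uniform distribution on the sphere of radius $r$. The cosine of the angle between two independent uniform directions has density $b_d(1-x^2)^{(d-3)/2}$, where $b_d$ is of order $\sqrt d$. So the density of $\nu_{r_1}*\nu_{r_2}$ at radius $r$ is
$$\frac{b_d\,(2A)^{d-3}}{d\,c_d\,(r_1r_2r)^{d-2}}=\frac{k_0}{m}\,\frac{\omega^{d-3}}{(v_1v_2v)^{1/3}}.\tag{11}$$
Here $A$ is the area of the triangle with sides $r_1,r_2,r$ (zero if there is none), and
$$\omega=\frac{4A}{\sqrt3\,(r_1r_2r)^{2/3}},\qquad k_0=\frac{b_d}d\Big(\frac{\sqrt3}2\Big)^{d-3}.$$
The constant $k_0$ is of order $\theta$. The cube $\omega^3$ is $(2/\sqrt3)^3$ times the product of the sines of the three angles. Hence $\omega\le1$, with equality for equilateral triangles.

Let $v_0=10^{-6}$.

**Proposition 6.** There is an absolute constant $\varepsilon_0>0$ with the following properties.

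(a) $\|\nu_r*\nu_r\|_2^2\lesssim\kappa/v$.

(b) If $Q\le\varepsilon_0$, then for all $t\in[0,1]$ and $v>0$,
$$\operatorname{sgn}(1-v)\,\big(K_t(v)-K_t(1)\big)\gtrsim\theta\min\{|v-1|,1\}.$$
Also $K_t(1)\le\frac94mk_0$, and $K_t(v)\ge30mk_0$ for $v\le v_0$.

(c) $\gamma(g_0)=(27/8+o(1))k_0$ as $d\to\infty$. For every isotropic $g$, $\gamma(g_0)-\gamma(g)\gtrsim\theta Q(g)$.

*Proof.* (a) By (11), the squared norm is
$$\frac{b_d^2}{d\,c_dr^d}\int_0^2\big(x(1-x^2/4)\big)^{d-3}dx.$$
The maximum of $x(1-x^2/4)$ is $(16/27)^{1/2}$.

(b) By (11), $K_t(v)=mk_0v^{-1/3}W_t(v)$, where
$$W_t(v)=\iint g_t(v_1)g_t(v_2)(v_1v_2)^{-1/3}\omega^{d-3}\,dv_1dv_2.$$
For every isotropic $g$,
$$\int g\,v^{-1/3}dv=\frac32-\int|h|\,|v^{-1/3}-1|\,dv\le\frac32-cQ.\tag{12}$$
In particular $W_t\le9/4$.

We need a bound on the derivative of $\omega^{d-3}$. Heron's formula gives $|r\partial_r(16A^2)|\le8r^2r_1r_2$, so
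$$|r\partial_r\omega^2|\le\tfrac83\,(r^2/r_1r_2)^{1/3}+\tfrac43.$$
From $2A\le r_1r_2$ we get $\omega\le(2/\sqrt3)(r_1r_2/r^2)^{1/3}$. As $v\partial_v=d^{-1}r\partial_r$, it follows that $|v\partial_v\omega^{d-3}|\lesssim1$ for all $v_1,v_2,v$.

If $v_1,v_2,v$ stay in a compact subset of $(0,\infty)$, the triangle is within $O(1/d)$ of being equilateral. So $\omega^{d-3}\to1$ and $v\partial_v\omega^{d-3}\to0$ uniformly there as $d\to\infty$. Dominated convergence for $g_0$, together with (10), gives
$$W_t(v)=\tfrac94+o(1)+O(\sqrt Q),\qquad vW_t'(v)=o(1)+O(\sqrt Q),$$
uniformly on $[v_0,1/v_0]$.

For small $\varepsilon_0$ and large $d$, we thus have $W_t\ge2$ and $|vW_t'|\le1/3$ on this interval. Hence $-K_t'(v)\ge mk_0v^{-4/3}/3$ there. For $v\ge1/v_0$ we have $K_t(v)\le0.0225\,mk_0$, whereas $K_t(1)\ge2mk_0$.

It remains to treat $v\le v_0$. Keep only $v_1,v_2\in[1/2,1]$, so that $|r_1^2-r_2^2|\le2R^2/d$. The density (11) is proportional to $(2A/r)^{d-3}/r$, and
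$$(2A/r)^2=\frac{r_1^2+r_2^2}2-\frac{r^2}4-\frac{(r_1^2-r_2^2)^2}{4r^2}.$$
So the density decreases in $r$ for $r^2\ge2R^2/d$. For these $r$, $K_t(v)$ is at least the retained part of $K_t(v_0)$, which is
$$100\,mk_0\Big(\tfrac94(1-2^{-2/3})^2+o(1)+O(\sqrt Q)\Big)\ge30\,mk_0.$$

For $r^2<2R^2/d$, let $U$ be uniform in the ball. Then $K_0=2m\,\mathbb P[U_1>r/2]\ge c$, because $\sqrt d\,U_1/R$ is asymptotically standard normal. So $K_t\ge K_0-2\|h\|_1\ge c/2\ge30mk_0$, for small $\varepsilon_0$ and large $d$.

(c) By (11),
$$\gamma(g)=k_0\iiint\omega^{d-3}\prod_{i=1}^3g(v_i)v_i^{-1/3}\,dv_i.\tag{13}$$
Dominated convergence gives the value of $\gamma(g_0)$. If $Q>\varepsilon_0$, the gap follows from (12), (13) and $\omega\le1$. If $Q\le\varepsilon_0$, it follows from (b), since
$$m^2\big(\gamma(g)-\gamma(g_0)\big)=3\int_0^1\!\!\int h\cdot\big(K_t-K_t(1)\big)\,dx\,dt.\qquad∎$$

### B. The ball is hardest to percolate

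**Theorem 7.** There are absolute constants $d_0$ and $c>0$ such that, for $d\ge d_0$ and every isotropic connection function $g$,
$$m_c(g)\le m_c(g_0)-c\,\theta\,Q(g).$$
In particular, $m_c(g)<m_c(g_0)$ unless $g$ is a.e. the indicator of a ball.

*Proof.* If $Q>\varepsilon_0$, the claim follows from Theorem 5, Proposition 6(c) and $\kappa/\theta\to0$. Let $Q\le\varepsilon_0$. Fix $m\in[1/2,2]$ and a $t$ with $\chi(g_t)<\infty$. In Steps 1–3, the quantities $L$, $\Psi$, $K$ and $\varphi_z$ refer to $g_t$. The functions $L$, $\Psi$ and $K$ are isotropic.

*Step 1: averages of the error over spheres.* For even finite measures, Plancherel's identity gives
$$\|\mu*\nu\|_2^2\le\|\mu*\mu\|_2\,\|\nu*\nu\|_2.$$
By (1) and Proposition 3, $\|L*L\|_2$ and $\|g_t*g_t\|_2$ are $O(\kappa^{1/2})$, and $\|L\|_2\lesssim1$.

An isotropic function evaluated at $y$ equals its integral against $\nu_{|y|}$. Write $v_y$ and $v_r$ for the normalized volumes of the radii $|y|$ and $r$. The Cauchy–Schwarz inequality and Proposition 6(a) give
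$$\begin{aligned}(L*g_t)(y)&\lesssim\kappa^{1/2}v_y^{-1/4},\\(L*\nu_r)(y)&\lesssim\kappa^{1/2}(v_rv_y)^{-1/4},\\(L*L*\nu_r)(y)&\lesssim\kappa\,(v_rv_y)^{-1/4}.\end{aligned}\tag{14}$$

Let $z,z'$ lie on one ray from $o$, with $v_z,v_{z'}\ge v_0$ and $|z-z'|\lesssim R/d$. Let $y$ be on the segment between them, and let $0\le\varphi\le\varphi_z+\varphi_{z'}$. We claim that
$$\int e_\varphi(y+x)\,\nu_r(dx)\lesssim\kappa\,(1+v_r^{-1/2})\qquad\text{for all }r>0.\tag{15}$$

By (14), $(L*\varphi)(o)\lesssim\kappa^{1/2}$. We also have $(L*\varphi)(w)\lesssim\kappa^{1/2}v_r^{-1/4}$ whenever $|w-y|=r$. If $r\ge R/2$, this follows from (14), since $|w-z|$ and $|w-z'|$ are at least $r(1-C/d)$. If $r<R/2$, it holds because $L*\varphi\lesssim1$ and $\kappa^{1/2}v_r^{-1/4}\ge(32/27)^{d/4}$. These two bounds and the last two lines of (14) prove (15).

*Step 2: regularity of $E=\Psi-3K$.* The function $g_t$ is a mixture of the measures $\nu_r$ with weights $m\,g_t(v)\,dv$, and $\int g_t(v)(1+v^{-1/2})\,dv\lesssim1$. So (8) and (15), with $z'=z$, give
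$$|E(v)|\lesssim\kappa,\qquad v\ge v_0.\tag{16}$$

Now let $v=v_z\in[v_0,1/v_0]$, and let $z'$ be the point of the same ray with $|z'|=R$. Then $|z-z'|\lesssim R|v-1|/d$. Proposition 4, applied along the segment from $\varphi_{z'}$ to $\varphi_z$, gives
$$|E(z)-E(z')|\lesssim\int|\varphi_z-\varphi_{z'}|\,e_\varphi,\qquad\varphi=\varphi_z+\varphi_{z'}.$$
We bound
$$|\varphi_z-\varphi_{z'}|\le|g_0(\cdot-z)-g_0(\cdot-z')|+|h|(\cdot-z)+|h|(\cdot-z').$$

The first term is the indicator of a set that is swept by the sphere of radius $R$ as its center moves from $z'$ to $z$. The sphere has area $dm/R$. By (15), this term contributes $O(\kappa|z-z'|d/R)=O(\kappa|v-1|)$. By (15) and (10), the other two terms contribute $O(\kappa\sqrt Q)$. Using (16) for $v>1/v_0$, we conclude that
$$|E(v)-E(1)|\lesssim\kappa\min\{|v-1|,1\}+\kappa\sqrt Q,\qquad v\ge v_0.\tag{17}$$

*Step 3: long links are worth more than short ones.* For $v\le v_0$, (3) and Proposition 6(b) give $\Psi(v)\ge1-e^{-30mk_0}\ge15mk_0$. By (16), $\Psi(1)\le7mk_0$. For $v\ge v_0$, combine (17) with Proposition 6(b). In both cases,
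$$\operatorname{sgn}(1-v)\,\big(\Psi(v)-\Psi(1)\big)\ge c\,\theta\min\{|v-1|,1\}-C\kappa\sqrt Q.$$

Since $\int h=0$, Propositions 1(b) and 2, the sign pattern of $h$, and (10) yield
$$\frac d{dt}\frac1{\chi(g_t)}=\int h\cdot\big(\Psi-\Psi(1)\big)\,dx\le-c\,\theta Q+C\kappa Q\le-c'\theta Q.\tag{18}$$

*Step 4: conclusion.* Dilate $g$ so that $1/2\le m<m_c(g)$. Then $m\le2$ and $\chi(g_1)<\infty$. As $t$ decreases from 1, the continuous function $1/\chi(g_t)$ does not decrease while it is positive, by (18). So it stays positive on $[0,1]$, and $1/\chi(g_0)\ge c'\theta Q$.

By Proposition 1(a), every ball of volume between $m$ and $m+c'\theta Q$, the latter excluded, has finite $\chi$. Letting $m\uparrow m_c(g)$ completes the proof. ∎

*Remark:* Theorem 5 alone would only cover $Q\ge C\kappa/\theta$. Step 2 makes the error proportional to $Q$, which allows the fading to be arbitrarily weak.

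## V. Other Applications

### A. The multi-hop fading gain

Let $g(x)=\mathbb P[\mathsf f>s|x|^\alpha]$ with $0<\mathbb E\mathsf f^\delta<\infty$, and put $V=\mathsf f^\delta/\mathbb E\mathsf f^\delta$. Then $g(v)=\mathbb P[V>v]$.

**Corollary 8.**

(a) For $d\ge d_0$,
$$m_c(g_0)-m_c(g)\gtrsim\theta\;\mathbb E\min\{(V-1)^2,|V-1|\}.$$

(b) If $\delta$ and the distribution of $\mathsf f$ are fixed, then
$$\lim_{d\to\infty}\frac{m_c(g)-1}{m_c(g_0)-1}=\frac{(\mathbb E\mathsf f^{2\delta/3})^3}{(\mathbb E\mathsf f^\delta)^2}.$$

*Proof.* (a) By Fubini's theorem, $Q=\mathbb E\big|\int_1^V\min\{|v-1|,1\}\,dv\big|$. This is at least half the stated expectation, so Theorem 7 applies.

(b) Dominated convergence in (13) gives $\gamma(g)/k_0\to(\frac32\mathbb EV^{2/3})^3$. Now apply Theorem 5. ∎

*Remarks:*

- The critical node density is $m_c/(c_ds^{-\delta}\mathbb E\mathsf f^\delta)$. So nondegenerate fading always improves it by strictly more than the single-hop gain $\mathbb E\mathsf f^\delta$ of [1]. When that gain is below 1, the net effect can still be negative.
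- For $\delta=1$ and unit mean, fading leaves the path loss process of a node unchanged in distribution [1], but it strictly lowers the critical density. For Rayleigh fading the limit in (b) is then $\Gamma(5/3)^3\approx0.74$.

### B. Anisotropic networks

For any connection function, let $S(g)=m^{-1}\int g(1-g)$. This quantity vanishes exactly when the links are deterministic.

**Corollary 9.** For $d\ge d_0$ and every connection function $g$,
$$m_c(g)\le m_c(g_0)-c\,\theta\,S(g)^2+C\kappa.$$

*Proof.* Let $g^*$ be the symmetric decreasing rearrangement of $g$. The Riesz rearrangement inequality [17] gives $\gamma(g)\le\gamma(g^*)$. By (10),
$$S(g)=S(g^*)\le\int|g^*-g_0|\,dv\lesssim\sqrt{Q(g^*)}.$$
Apply Proposition 6(c) to $g^*$, and then Theorem 5. ∎

So the conjecture holds for every antenna pattern once $S(g)\ge Cd^{1/4}(8/9)^{d/2}$. For any $g$ at all, $m_c(g)-1$ exceeds $m_c(g_0)-1$ by at most a factor $1+O(\sqrt d\,(8/9)^d)$.

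## VI. Concluding Remarks

In high dimensions, the ball is the unique hardest isotropic connection function to percolate. Every nondegenerate fading distribution therefore lowers the critical mean degree. A single hop sees the moment of order $\delta$, and the first multi-hop correction sees the moment of order $2\delta/3$.

The conjecture is not settled in full. The constant $d_0$ produced by the proof is large, and nothing is proved here for $d=2$ or $d=3$. In high dimensions, one case remains: anisotropic connection functions whose links are almost deterministic and whose clustering coefficient is almost maximal. The argument does identify what would suffice in the plane for isotropic functions, namely that $M(z)$ increases with $|z|$.
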